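\documentclass[12pt]{llncs}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newcommand{\opt}{\mbox{\sc Opt}}
\newcommand{\poa}{\mathrm{PoA}}

\title{One Cycle Suffices: A Simple Lower Bound for the Max-Distance Network Creation Game on Host Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
In the max-distance \emph{network creation game} on a \emph{host graph}, each of $n$ players buys incident host edges at price $\alpha\ge 0$ and pays, in addition, its eccentricity in the resulting network. Bil\`o, Gual\`a, Leucci and Proietti used a subdivided rotated torus to prove that the price of anarchy (PoA) is $\Omega(\sqrt{n/(1+\alpha)})$ for every $\alpha=o(n)$. We give a short, self-contained proof in which the equilibrium is a cycle with pendant paths and every player buys exactly one edge. The same argument yields the stronger bound $\Omega(\min\{\sqrt n,n/\alpha\})$. For each $n\ge 81$, one outerplanar host graph of maximum degree~3 works for all $0\le\alpha\le n/8$.
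\end{abstract}

\section{Introduction}

A \emph{network creation game} (NCG) describes a network built by its own nodes, each of which weighs the price of its links against its distance from the others. When only some links are feasible, they are specified by a connected undirected \emph{host graph} $H$ on the set $V$ of the $n$ players. In the game \textsc{Max}NCG$(H)$, a strategy of $v$ is a set $\sigma_v$ of neighbors of $v$ in $H$, and $v$ buys the edges leading to them. The edges bought in a profile $\sigma=(\sigma_v)_{v\in V}$ form an undirected graph $G(\sigma)$ on $V$, and $v$ pays
\[
C_v(\sigma)=\alpha\,|\sigma_v|+\max_{u\in V}d_{G(\sigma)}(v,u),
\]
which is infinite if $G(\sigma)$ is disconnected. A profile is a (pure) \emph{Nash equilibrium} (NE) if no player can pay strictly less by changing its own strategy. The \emph{social cost} $SC(\sigma)$ is the sum of the players' costs, and $\opt$ denotes a profile that minimizes it. The \emph{price of anarchy} (PoA) is the largest value of $SC(\sigma)/SC(\opt)$ over the equilibria with $G(\sigma)$ connected.

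\paragraph{Previous work.}
Fabrikant \emph{et al.}~\cite{FLM03} began the study of the PoA of NCGs, with a complete host graph and with the sum of the distances in place of their maximum. The max version is due to Demaine \emph{et al.}~\cite{DHM07}. On complete hosts its PoA is $2^{O(\sqrt{\log n})}$, and it is constant for most values of $\alpha$~\cite{DHM07,MS13}. Schlegel~\cite{S26} recently showed that $2^{\Theta(\sqrt{\log n})}$ is attained at $\alpha=1$ for infinitely many $n$.

General hosts were considered in~\cite{DHM09} for the sum version, and by Bil\`o, Gual\`a, Leucci and Proietti~\cite{BGLP} for the max version. The main result of the latter paper (Theorem~10 there\footnote{Theorem numbers of~\cite{BGLP} refer to the arXiv version.}) is that, for $\alpha=o(n)$, there are hosts with
\begin{equation}\label{eq:old}
\poa=\Omega\left(\sqrt{\frac{n}{1+\alpha}}\right).
\end{equation}
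Its proof starts from the rotated torus of Alon \emph{et al.}~\cite{ADH10} and establishes six properties of it. It then subdivides every edge into a path whose length depends on $\alpha$, adds host edges along all rows and columns, and checks stability separately for the old and the new vertices. We know of no other proof of~\eqref{eq:old}.

The same paper uses tree equilibria to obtain a lower bound of $\Omega(1+\min\{\alpha,n/\alpha\})$ on grids, on regular graphs of constant degree, and on outerplanar graphs. It also proves upper bounds of $O(n/(1+\alpha))$ for $\alpha=O(n)$, and of $O(h+1)$ for hosts with $n-1+h$ edges, where $h=O(n)$.

\paragraph{Our results.}
We prove~\eqref{eq:old} with a cycle in place of the torus. The host offers a ring of chords that together shorten the cycle a great deal. Opposite each chord we hang a path, so that its tip is a farthest vertex from both ends of the chord. Neither end then gains anything from buying the chord. Every player owns a single edge, so the only other deviation to consider is buying nothing, and this either disconnects the network or cuts the cycle open.

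The proof uses only distances on a cycle, and the construction does not depend on $\alpha$. It gives the stronger bound $\Omega(\min\{\sqrt n,n/\alpha\})$, where $n/0=\infty$, on an outerplanar host of maximum degree~3. It also shows that the $O(h+1)$ bound is tight for $h\le\sqrt n$ and small $\alpha$.

Two ingredients come from~\cite{BGLP}. Their torus proof already makes host edges useless by means of a vertex that is far from both ends, and their outerplanar host is a path with evenly spaced shortcuts. Those shortcuts span only $O(1+\alpha)$ edges, so that they are not worth their price. Closing the path into a cycle and adding pendant paths is what removes this limit on the span. Long paths bypassed by single edges also occur in the lower bounds of~\cite{DHM09}, and profiles with one edge per player are studied in~\cite{EFM11} for a game with budgets.

Section~2 records two elementary facts, Section~3 proves the lower bounds, and Section~4 concludes.

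\section{Preliminary results}

We write $\varepsilon_G(v)=\max_u d_G(v,u)$ for the eccentricity of $v$ in a graph $G$, and $\rho_G=\min_v\varepsilon_G(v)$ for the radius of $G$. The first fact identifies edges that are of no use to a player.

\begin{lemma}\label{lm:useless}
Let $v,w,t$ be vertices of a connected graph $G$ such that $d_G(v,t)=d_G(w,t)=\varepsilon_G(v)$. Then adding the edge $(v,w)$ to $G$ does not decrease the eccentricity of $v$.
\end{lemma}
\begin{proof}
A simple path from $v$ to $t$ in the new graph either lies in $G$, or consists of $(v,w)$ followed by a path of $G$ from $w$ to $t$. In both cases its length is at least $\varepsilon_G(v)$. \qed
\end{proof}

The second is the usual estimate of the optimum by a tree.

\begin{lemma}\label{lm:opt}
$SC(\opt)\le n(\alpha+2\rho_H)$.
\end{lemma}
\begin{proof}
A breadth-first search tree of $H$ rooted at a vertex of eccentricity $\rho_H$ has $n-1$ edges and diameter at most $2\rho_H$. Let each of its edges be bought once. \qed
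\end{proof}

\section{Lower bounds}

Table~\ref{tab} compares the bounds of this section with the earlier ones. They all follow from Theorem~\ref{th:cycle}, whose parameter $k$ is the number of chords.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{|l||c|c|c|}
\hline
$\alpha$ & $[0,\,n^{1/3}]$ & $[n^{1/3},\,\sqrt n\,]$ & $[\sqrt n,\,n/8]$\\
\hline
Bil\`o \emph{et al.}~\cite{BGLP} & $\Omega(\sqrt{n/(1+\alpha)})$ & $\Omega(\alpha)$ & $\Omega(n/\alpha)$\\
\hline
This paper & $\Omega(\sqrt n)$ & $\Omega(\sqrt n)$ & $\Omega(n/\alpha)$\\
\hline
\end{tabular}
\medskip
\caption{Lower bounds on the PoA of \textsc{Max}NCG$(H)$.}
\label{tab}
\end{table}

\begin{theorem}\label{th:cycle}
For all integers $k\ge3$ and $n\ge 9k$, there is an outerplanar host graph with $n$ vertices, $n+k$ edges and maximum degree $3$ on which, for every $0\le\alpha\le n/8$,
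\[
\poa\ \ge\ \frac{n}{12\,(\alpha+k+n/k)}.
\]
\end{theorem}

\begin{proof}
Put $r=\lfloor n/(3k)\rfloor\ge3$ and $D=kr$, so that $3D\le n<3D+3k\le 4D$. Let $Z$ be the cycle on the integers modulo $2D$. For $i=0,\dots,k-1$, set
\[
m_i=2ri,\qquad a_i=m_i-(r-1),\qquad b_i=m_i+(r-1),\qquad f_i=m_i+D.
\]
The $3k$ vertices $a_i,b_i,f_i$ are distinct, since the three kinds are congruent to $1$, $-1$ and $0$ modulo $r$. Hang from each $f_i$ a new path with $r$ edges, and call its tip $t_i$. So far there are $3D$ vertices. Attach the remaining $n-3D<3k$ vertices as leaves to distinct vertices of $Z$ other than the $a_i,b_i,f_i$; there are $2D-3k\ge 3k$ to choose from. Call the resulting graph $G$.

The host $H$ consists of $G$ and the $k$ \emph{chords} $(a_i,b_i)$; see Figure~\ref{fig}. It has $n+k$ edges and maximum degree~3, and it is outerplanar because the chords span disjoint arcs of $Z$. In the profile $\sigma$, each $v\in Z$ buys $(v,v+1)$, and each other vertex buys the first edge of its path to $Z$. Thus $G(\sigma)=G$, and every player buys exactly one edge.

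\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw (0,0) circle (2);
\foreach \x in {0,15,...,345} {\fill (\x:2) circle (1.6pt);}
\foreach \x in {60,180,300} {
  \draw (\x:2) -- (\x:3.6);
  \foreach \y in {2.4,2.8,3.2,3.6} {\fill (\x:\y) circle (1.6pt);}
}
\draw[dashed,thick] (-45:2) -- (45:2);
\draw[dashed,thick] (75:2) -- (165:2);
\draw[dashed,thick] (195:2) -- (285:2);
\node[right] at (0:2) {$m_0$};
\node[right] at (45:2.1) {$b_0$};
\node[right] at (-45:2.1) {$a_0$};
\node[right] at (180:2) {$f_0$};
\node[left] at (180:3.6) {$t_0$};
\end{tikzpicture}
\caption{The host for $k=3$ and $n=36$. The solid edges form $G$, and the chords are dashed. In $G$, the tip $t_0$ is farthest from both $a_0$ and $b_0$.}
\label{fig}
\end{figure}

We first show that \emph{no player can decrease its eccentricity}. Let $v\in\{a_i,b_i\}$. Since $f_j$ is opposite $m_j$ on $Z$,
\[
d_G(v,t_j)=D-d_Z(v,m_j)+r .
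\]
Now $d_Z(v,m_i)=r-1$, while $d_Z(v,m_j)\ge 2r-(r-1)=r+1$ for $j\ne i$. Hence $t_i$ is at distance $D+1$ from $v$, and every other vertex of the $k$ paths is closer. The vertices of $Z$ and the added leaves are also within distance $D+1$. Therefore
\[
d_G(a_i,t_i)=d_G(b_i,t_i)=D+1=\varepsilon_G(v),
\]
and by Lemma~\ref{lm:useless} adding the chord at $v$ does not decrease the eccentricity of $v$. A deviating player can only add its own chord, if it has one, and delete an edge. Deletions never shorten distances, so the assertion follows.

Consequently, a player can improve only by buying no edge at all. If $v\notin Z$, this disconnects the network. If $v\in Z$, it puts $v+1$ at distance $2D-1$ from $v$, whereas
\[
C_v(\sigma)\le\alpha+D+r\le 2D-1,
\]
because $\alpha\le n/8\le D/2$ and $r+1\le 3r/2\le D/2$. Thus $\sigma$ is a NE.

It remains to compare the social costs. Every vertex has eccentricity at least $D$ in $G$, so $SC(\sigma)\ge nD\ge n^2/4$. In $H$, the chords and the two-edge arcs from $b_i$ to $a_{i+1}$ (indices modulo $k$) form a cycle of length $3k$. Every vertex of $Z$ is within distance $r$ of this cycle, and every vertex of $H$ is within distance $r$ of $Z$. Hence $\rho_H\le 3k/2+2r$, and Lemma~\ref{lm:opt} gives
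\[
\frac{SC(\sigma)}{SC(\opt)}\ \ge\ \frac{n/4}{\alpha+3k+4r}\ \ge\ \frac{n}{12\,(\alpha+k+n/k)},
\]
where the last step uses $r\le n/(3k)$. \qed
\end{proof}

Balancing $k$ against $n/k$ yields~\eqref{eq:old} on the whole range $\alpha=o(n)$, together with the announced improvement.

\begin{theorem}\label{th:main}
For every $n\ge81$, there is an outerplanar host graph with $n$ vertices and maximum degree $3$ on which, for every $0\le\alpha\le n/8$,
\[
\poa\ \ge\ \frac{n}{12\,(\alpha+3\sqrt n)}\ \ge\ \frac1{48}\sqrt{\frac{n}{1+\alpha}}.
\]
\end{theorem}
\begin{proof}
Apply Theorem~\ref{th:cycle} with $k=\lfloor\sqrt n\rfloor$, for which $9k\le n$ and $k+n/k\le3\sqrt n$. The second inequality holds because both $\alpha$ and $\sqrt n$ are at most $\sqrt{n(1+\alpha)}$. \qed
\end{proof}

With fewer chords, the construction determines the worst PoA on sparse hosts. The upper bound in the next statement is the only place where we use results of~\cite{BGLP}.

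\begin{corollary}
Let $n\ge81$, let $4\le h\le\sqrt n$ be an integer, and let $0\le\alpha\le n/8$. The largest PoA over hosts with $n$ vertices and $n-1+h$ edges is $\Theta(\min\{h,n/\alpha\})$.
\end{corollary}
\begin{proof}
Take $k=h-1$ in Theorem~\ref{th:cycle}. Since $k\le n/k$, the PoA is at least $n/(12(\alpha+2n/k))=\Omega(\min\{h,n/\alpha\})$. The upper bounds $O(n/(1+\alpha))$ and $O(h+1)$ recalled in the introduction~\cite[Theorems~3 and~4]{BGLP} match this. \qed
\end{proof}

\section{Conclusions}

A cycle with pendant paths is enough to prove, and to strengthen, the general lower bound for \textsc{Max}NCG$(H)$. The cycle cannot be dispensed with. An equilibrium that is a tree costs $O(1+\alpha)$ times the optimum~\cite[Theorem~6]{BGLP}, so for constant $\alpha$ no equilibrium with fewer edges than ours can witness~\eqref{eq:old}.

The constructions of~\cite{BGLP} keep some features that ours lacks. Their torus host has radius $\Theta(1+\alpha)$, while the host of Theorem~\ref{th:main} has radius $\Theta(\sqrt n)$, and their separate bounds for grids and regular graphs concern classes that we do not treat. For $\alpha=o(\sqrt n)$ and unrestricted hosts, we leave open the gap between $\Omega(\sqrt n)$ and $O(n/(1+\alpha))$.

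\begin{thebibliography}{8}

\bibitem{ADH10}
N.~Alon, E.D.~Demaine, M.~Hajiaghayi, and T.~Leighton.
Basic network creation games.
In \emph{Proc.\ SPAA}, 2010.

\bibitem{BGLP}
D.~Bil\`o, L.~Gual\`a, S.~Leucci, and G.~Proietti.
The max-distance network creation game on general host graphs.
\emph{Theoretical Computer Science} 573, 2015. arXiv:1407.0643.

\bibitem{DHM07}
E.D.~Demaine, M.~Hajiaghayi, H.~Mahini, and M.~Zadimoghaddam.
The price of anarchy in network creation games.
\emph{ACM Transactions on Algorithms} 8(2), Article~13, 2012.

\bibitem{DHM09}
E.D.~Demaine, M.~Hajiaghayi, H.~Mahini, and M.~Zadimoghaddam.
The price of anarchy in cooperative network creation games.
In \emph{Proc.\ STACS}, 301--312, 2009. arXiv:0902.1400.

\bibitem{EFM11}
S.~Ehsani, M.~Fazli, A.~Mehrabian, S.~Sadeghian Sadeghabad, M.~Safari, M.~Saghafian, and S.~ShokatFadaee.
On a bounded budget network creation game.
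In \emph{Proc.\ SPAA}, 2011.

\bibitem{FLM03}
A.~Fabrikant, A.~Luthra, E.~Maneva, C.H.~Papadimitriou, and S.~Shenker.
On a network creation game.
In \emph{Proc.\ PODC}, 347--351, 2003.

\bibitem{MS13}
M.~Mihal\'ak and J.C.~Schlegel.
The price of anarchy in network creation games is (mostly) constant.
\emph{Theory of Computing Systems} 53(1):53--72, 2013.

\bibitem{S26}
C.~Schlegel.
The price of anarchy in the max-distance network creation game is not constant.
arXiv:2609.17395, 2026.

\end{thebibliography}

\end{document}
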